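\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\St}{St}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Equilibrium states and infinite branch sets]{Equilibrium states for coarse expanding systems with infinite branch sets}
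\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an expanding, locally eventually onto, finite branched cover in which at most countably many branch points have a dense orbit. We prove that every H\"older potential has a unique equilibrium state, which obeys the classical statistical laws. This extends a theorem of Das, Przytycki, Tiozzo, Urba\'nski and Zdunik to periodic branch points in any ambient space and to infinite branch sets. We also show that some hypothesis on the branch set is necessary. Every sphere of dimension at least three carries an expanding branched cover for which no H\"older potential has an equilibrium state, and another one with a continuum of ergodic measures of maximal entropy.
\end{abstract}

\maketitle

\section{Introduction}

On a mixing subshift of finite type, the theory of Sinai, Ruelle and Bowen gives each H\"older potential exactly one equilibrium state, and Birkhoff sums under this measure behave like sums of independent random variables (see \cite{Bowen}, \cite{PP}, \cite{PU}). The theory carries over to expanding covering maps. Branch points destroy expansiveness, and in their presence even the existence of equilibrium states needs a new argument.

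Ha\"issinsky--Pilgrim \cite{HP} describe expanding branched covers of general spaces by two axioms, [Expansion] and [Irreducibility]. Adding a uniform bound on the degrees of pullbacks gives their \emph{coarse expanding conformal} (cxc) systems, for which they obtain a unique measure of maximal entropy. Li--Zheng \cite{LZ} prove that metric cxc systems have equilibrium states for all continuous potentials. For expanding Thurston maps of $S^2$, the measure of maximal entropy is studied by Bonk--Meyer \cite{BM}, and H\"older potentials by Li \cite{Li}.

The work closest to ours is that of Das, Przytycki, Tiozzo, Urba\'nski and Zdunik \cite{DPTUZ}. They establish existence, uniqueness and statistical laws for H\"older potentials under the two axioms and three further hypotheses:
\begin{enumerate}
\item[(a)] the ambient spaces stay path connected after any countable set is removed;
\item[(b)] the branch set is finite;
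\item[(c)] no branch point is periodic, or else the ambient space is an open subset of $S^2$.
\end{enumerate}
They also report a similar, independent result of Ha\"issinsky.

It is natural to ask whether the two axioms alone suffice. We call a system satisfying them \emph{coarse expanding} (Section \ref{S:def}). Our first theorem removes (a) and (c) and weakens (b). The second shows that (b) cannot be removed altogether. Write $S_n\psi:=\sum_{k=0}^{n-1}\psi\circ f^k$, and let $P$ denote the topological pressure.

\begin{theorem}\label{T:main}
Let $f:W_1\to W_0$ be a coarse expanding system with repellor $X$. Suppose that at most countably many branch points in $X$ have a forward orbit which is dense in $X$. Let $\varphi,\psi:X\to\R$ be H\"older. Then:
\begin{enumerate}
\item The potential $\varphi$ has exactly one equilibrium state $\mu_\varphi$.
\item[] Put $\bar\psi:=\psi-\int\psi\,d\mu_\varphi$. The limit $\sigma_\psi^2:=\lim_n\frac1n\int(S_n\bar\psi)^2\,d\mu_\varphi$ exists and is finite.
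\item (Central Limit Theorem) Under $\mu_\varphi$, the variables $S_n\bar\psi/\sqrt n$ converge in law to the centered Gaussian of variance $\sigma_\psi^2$, which is $\delta_0$ if $\sigma_\psi=0$.
\item (Law of Iterated Logarithm) Almost everywhere for $\mu_\varphi$,
$$\limsup_{n\to\infty}\frac{S_n\bar\psi}{\sqrt{n\log\log n}}=\sqrt{2\sigma_\psi^2}.$$
\item (Exponential Decay of Correlations) For each $\theta\in(0,1)$ there are $C,\alpha>0$, independent of $\psi$, such that for all $\chi\in L^1(\mu_\varphi)$ and $n\ge0$,
$$\Big|\int\bar\psi\cdot(\chi\circ f^n)\,d\mu_\varphi\Big|\le Ce^{-\alpha n}\|\psi\|_\theta\|\chi\|_{L^1(\mu_\varphi)}.$$
\item (Large Deviations) For $t\in\R$ and $a_t:=\int\psi\,d\mu_{\varphi+t\psi}$,
$$\lim_{n\to\infty}\frac1n\log\mu_\varphi\big\{\sgn(t)(S_n\psi-na_t)\ge0\big\}=P(\varphi+t\psi)-P(\varphi)-ta_t.$$
\item We have $\sigma_\psi=0$ if and only if $\bar\psi=u\circ f-u$ for some continuous $u$.
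\item We have $\mu_\varphi=\mu_\psi$ if and only if $\varphi-\psi=u\circ f-u+c$ for some continuous $u$ and $c\in\R$.
\end{enumerate}
The functions $u$ in (6) and (7) are H\"older.
\end{theorem}

The hypothesis holds whenever the branch set is countable, so the theorem contains \cite[Theorems 1.1 and 1.2]{DPTUZ}. It also holds whenever the postcritical set is not dense in $X$, however large the branch set is. By \cite[Proposition 2.4.3]{HP}, this covers all cxc systems.

\begin{theorem}\label{T:sphere}
Let $n\ge3$, let $m\ge16\sqrt n$ be an even integer, and put $d:=m^n$.
\begin{enumerate}
\item There is a coarse expanding system $f:S^n\to S^n$ of degree $d$ and topological entropy $\log d$ for which no H\"older potential has an equilibrium state. In particular, $f$ has no measure of maximal entropy.
\item There is $\beta_0<\log d$ with the following property. For every $\beta\in(\beta_0,\log d)$, some coarse expanding system $f:S^n\to S^n$ of degree $d$ has topological entropy $\beta$ and a continuum of mixing, fully supported measures of maximal entropy.
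\end{enumerate}
In both cases the round metric is exponentially contracting, and the branch set is a finite polyhedron of dimension $n-2$.
\end{theorem}

Branched covers of $S^2$ have finite branch sets \cite{Why}, so the range $n\ge3$ is optimal. For $n=3$, the branch set in Theorem \ref{T:sphere} is just a finite graph. Part (2) also shows that the Misiurewicz--Przytycki inequality $h_{top}\ge\log d$, valid for $C^1$ maps \cite{MP}, fails for expanding branched covers of spheres.

As in \cite{DPTUZ}, we code the system by a shift, control the loss of entropy, and push the statistical laws forward. Our coding is a discrete form of Przytycki's geometric coding tree \cite{Prz}. It uses no arcs and counts preimages with multiplicity. The loss of entropy is then measured by the integral of the logarithm of the local degree, a term which for $\varphi=0$ already occurs in the estimates of \cite[Section 3.4]{HP}. This leads to a criterion valid for all coarse expanding systems (Corollary \ref{C:criterion}): what matters is whether the projected Gibbs measure charges the branch set.

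The maps in Theorem \ref{T:sphere} have the form $g^{-1}\circ A$. Here $A$ is a Latt\`es map in the sense of Mayer \cite{Mayer}, and $g$ is a Lipschitz homeomorphism which sends a set of positive measure into the branch values of $A$. We obtain $g$ from maps which collapse small balls, by a category argument in the spirit of Bing's shrinking method (see \cite{Dav}).

Section \ref{S:def} contains the definitions and the coding, and Section \ref{S:drop} computes the entropy drop. Theorem \ref{T:main} is proved in Sections \ref{S:eq} and \ref{S:cohom}. Section \ref{S:lattes} develops the perturbations of the Latt\`es map, which give the two parts of Theorem \ref{T:sphere} in Sections \ref{S:none} and \ref{S:many}.

\section{Definitions}\label{S:def}

\subsection{Coarse expanding systems}
The setting comes from \cite{HP} and \cite{DPTUZ}. Let $W_0$ be a locally compact, locally connected Hausdorff space, and let $W_1\subseteq W_0$ be open with compact closure. For a continuous map $f:W_1\to W_0$, the \emph{local degree} at $y$ is $\deg(y):=\inf_U\sup_z\#(f^{-1}(z)\cap U)$, where $U$ runs over the neighborhoods of $y$. The map is a \emph{finite branched cover of degree $d$} if $\sup_z\#f^{-1}(z)=d<\infty$ and
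\begin{itemize}
\item $\sum_{f(y)=z}\deg(y)=d$ for all $z\in W_0$;
\item for each $y_0$ there are compact neighborhoods $U$ of $y_0$ and $V$ of $f(y_0)$ such that $\sum_{y\in U,\,f(y)=z}\deg(y)=\deg(y_0)$ for all $z\in V$.
\end{itemize}
The function $\deg$ is then upper semicontinuous, and the \emph{branch set} $B_f:=\{\deg>1\}$ is closed. The \emph{repellor} $X:=\bigcap_nf^{-n}(W_1)$ is compact, and $f^{-1}(X)=X$.

Let $\cU_0$ be a finite cover of $X$ by connected open subsets of $W_1$ which meet $X$. Let $\cU_{n+1}$ consist of the components of the sets $f^{-1}(U)$, $U\in\cU_n$.

\begin{definition}
A finite branched cover of degree $d\ge2$ is a \emph{coarse expanding system} if $X$ has more than one point and, for some $\cU_0$, the following hold.
\begin{itemize}
\item \textup{[Expansion]} Every cover of $X$ by open subsets of $W_0$ is refined by $\cU_n$ for all large $n$.
\item \textup{[Irreducibility]} Every nonempty relatively open subset of $X$ is mapped onto $X$ by some iterate of $f$.
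\end{itemize}
\end{definition}

The axiom [Expansion] implies that $X$ has an \emph{exponentially contracting} metric, that is, a compatible metric for which $\sup_{U\in\cU_n}\diam(U\cap X)$ decays exponentially. See \cite[Theorem 3.2.5]{HP}, or \cite[Theorem 2.12]{DPTUZ}, whose proof does not use path connectedness.

For $\psi:X\to\R$, let $\var_n\psi$ be the largest oscillation of $\psi$ on a set $U\cap X$ with $U\in\cU_n$. We call $\psi$ \emph{H\"older} if for some $\theta\in(0,1)$
$$\|\psi\|_\theta:=\sup|\psi|+\sup_n\theta^{-n}\var_n\psi<\infty.$$
These are the topologically H\"older functions of \cite{DPTUZ}. They are continuous. A function which is H\"older continuous for an exponentially contracting metric is of this kind, and for a suitable $\theta$ its usual H\"older norm dominates $\|\cdot\|_\theta$ up to a constant. For the visual metrics of \cite[Chapter 3]{HP} the two notions agree.

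All invariant measures below are Borel probability measures. The \emph{pressure} of a continuous $\varphi$ is $P(\varphi):=\sup_\nu\big(h_\nu(f)+\int\varphi\,d\nu\big)$, taken over invariant measures on $X$. An \emph{equilibrium state} is a measure attaining the supremum.

\subsection{A discrete coding tree}
Until the end of Section \ref{S:cohom}, $f$ is an arbitrary coarse expanding system. A \emph{listing} of $x\in X$ is a $d$-tuple of preimages of $x$ in which each $y\in f^{-1}(x)$ occurs $\deg(y)$ times.

\begin{lemma}\label{L:match}
\begin{enumerate}
\item If $x_k\to x$, then any limit of listings of the $x_k$ is a listing of $x$.
\item Let $x,x'\in X$ lie in a common element of $\cU_n$, and let $(y_i)$ be a listing of $x$. Then $x'$ has a listing $(y_i')$ such that, for each $i$, the points $y_i,y'_i$ lie in a common element of $\cU_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
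Let $x\in W_0$. For each $y\in f^{-1}(x)$ take compact neighborhoods $U_y,V_y$ as in the definition of a branched cover. Then $y$ is the only preimage of $x$ in $U_y$. Let $N_y\subseteq U_y$ be any disjoint open neighborhoods of these preimages. The set $\bigcap_y\big(V_y\setminus f(U_y\setminus N_y)\big)$ is a neighborhood of $x$. Counting with multiplicity, each of its points has $\deg(y)$ preimages in $N_y$, and hence none outside $\bigcup_y N_y$. This proves (1).

It also shows that, for $U\in\cU_n$ and a component $U'$ of $f^{-1}(U)$, the number of preimages of $z\in U$ in $U'$ is locally constant in $z$. Since $U$ is connected, (2) follows.
\end{proof}

\begin{proposition}\label{P:coding}
There are a topologically mixing one-sided subshift of finite type $\sigma:\Sigma\to\Sigma$ and a continuous surjection $\pi:\Sigma\to X$ such that:
\begin{enumerate}
\item each $\omega\in\Sigma$ has exactly $d$ preimages $1\omega,\dots,d\omega$, and $(\pi(i\omega))_i$ is a listing of $\pi(\omega)$; in particular $f\circ\pi=\pi\circ\sigma$;
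\item if $\omega,\omega'$ share their first $n\ge1$ symbols, then $|\psi(\pi\omega)-\psi(\pi\omega')|\le2\sum_{k\ge n}\var_k\psi$ for every continuous $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $U_*\in\cU_0$ and $N\ge1$ with $f^N(U_*\cap X)=X$. Consider the finite rooted $d$-ary tree whose leaves have depth $N+1$ if they descend from the first child of the root, and depth $N+2$ otherwise. Take one copy for each $U\in\cU_0$. Label its root $r_U$ by a point of $U\cap X$, and label the children of each node by a listing of the label of that node. Then identify each leaf with a root $r_{U'}$ such that $U'$ contains the label of the leaf, choosing $U'=U_*$ whenever possible.

Every node $v$ which is not a leaf now has a label $p(v)$, a listing $(y_i(v))$ of $p(v)$, and $d$ children $t_i(v)$ which are not leaves. The points $y_i(v)$ and $p(t_i(v))$ lie in a common element of $\cU_0$. Keep only the nodes reachable from $r_{U_*}$ by the maps $t_i$, and draw an edge $(i,v)$ from $t_i(v)$ to $v$. By applying the maps $t_i$ one can pass from any node to a root, and from any root to $r_{U_*}$ both in $N+1$ and in $N+2$ steps. So the graph is strongly connected and aperiodic. Let $\Sigma$ be its space of infinite edge paths. If a finite or infinite path $w$ starts at $v$, write $iw$ for the edge $(i,v)$ followed by $w$.

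Let $w^-$ denote the finite path $w$ without its last edge. We define points $z(w)\in X$ such that $(z(iw))_i$ is a listing of $z(w)$, and $z(w),z(w^-)$ lie in a common element of $\cU_{|w|-1}$. For the path of length zero at $v$ take $p(v)$, and for the edge $(i,v)$ take $y_i(v)$. Suppose that $z$ is defined up to length $n\ge1$, and let $|w|=n$. Apply Lemma \ref{L:match}(2) to $z(w^-)$, $z(w)$ and the listing $(z(iw^-))_i$. It gives the required listing $(z(iw))_i$.

In an exponentially contracting metric, the points $z(\omega_0\dots\omega_{n-1})$ converge uniformly to a limit $\pi(\omega)$. So $\pi$ is continuous, (1) follows from Lemma \ref{L:match}(1), and (2) follows by telescoping. The compact set $\pi(\Sigma)$ contains all preimages of its points, so it equals $X$ by [Irreducibility].
\end{proof}

\section{The entropy drop}\label{S:drop}

For random variables $a,b$, let $H(a\mid b)$ be the mean Shannon entropy of the conditional law of $a$ given $b$. All the conditional laws below have finite support. If $\nu$ is $f$-invariant and $x$ has law $\nu$, then
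$$F(\nu):=H(x\mid f(x))$$
is Ruelle's \emph{folding entropy} \cite{Ruelle}. A \emph{lift} of $\nu$ is a measure $\tilde\nu$ on $\Sigma$ with $\pi_*\tilde\nu=\nu$. Let $\cC$ be the partition of $\Sigma$ by the first symbol. For a partition $\cQ$ of $\Sigma$, put $\cQ^n:=\bigvee_{j=0}^{n-1}\sigma^{-j}\cQ$.

\begin{lemma}\label{L:lift}
Every $f$-invariant measure $\nu$ has $\sigma$-invariant lifts. The supremum of their entropies is attained and equals $F(\nu)+\int\log\deg\,d\nu$.
\end{lemma}

\begin{proof}
For any probability measure $\tilde\nu$ on $\Sigma$, and $\omega$ with law $\tilde\nu$, put
$$\Phi(\tilde\nu):=H(\omega\mid\sigma\omega)=\inf_kH_{\tilde\nu}(\cC\mid\sigma^{-1}\cC^k).$$
As an infimum of continuous concave functions, $\Phi$ is concave and upper semicontinuous. If $\tilde\nu$ is invariant, then $\Phi(\tilde\nu)=h_{\tilde\nu}(\sigma)$.

Let $\tilde\nu$ be an invariant lift of $\nu$, and put $x=\pi(\omega)$. The point $f(x)$ is a function of $\sigma\omega$. Given $x$ and $\sigma\omega$, Proposition \ref{P:coding}(1) leaves $\deg(x)$ possibilities for $\omega$. Hence
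$$h_{\tilde\nu}(\sigma)=H(x\mid\sigma\omega)+H(\omega\mid x,\sigma\omega)\le F(\nu)+\int\log\deg\,d\nu.$$

For the converse, let $\nu_z$ be the conditional law of $x$ given $f(x)=z$. Since $\pi$ is a continuous surjection of compact metric spaces, $\nu$ has some lift $\tilde\nu_0$. Given a lift $\tilde\nu_k$, draw $\omega$ from $\tilde\nu_k$, then $y$ from $\nu_{\pi(\omega)}$, then $i$ uniformly among the $\deg(y)$ indices with $\pi(i\omega)=y$. The law $\tilde\nu_{k+1}$ of $i\omega$ is a lift of $\nu$, and
$$\sigma_*\tilde\nu_{k+1}=\tilde\nu_k,\qquad\Phi(\tilde\nu_{k+1})=F(\nu)+\int\log\deg\,d\nu.$$
Any limit point of $\frac1n\sum_{k=1}^n\tilde\nu_k$ is an invariant lift on which $\Phi$ is at least this large.
\end{proof}

\begin{lemma}\label{L:folding}
Every $f$-invariant measure $\nu$ satisfies $h_\nu(f)=F(\nu)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a finite Borel partition of $X$. Then $h_\nu(f,\mathcal A)=H(\mathcal A\mid\bigvee_{j\ge1}f^{-j}\mathcal A)\ge H(\mathcal A\mid f(x))$. Refining $\mathcal A$ gives $h_\nu(f)\ge F(\nu)$.

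For the other inequality, let $\omega$ be distributed according to an invariant lift $\tilde\nu$, and put $x=\pi(\omega)$ and $\cQ=\pi^{-1}\mathcal A$. For a finite partition $\mathcal R$ of $\Sigma$, consider the mutual information $I_n(\mathcal R):=H(\mathcal R)-H(\mathcal R\mid\sigma^n\omega)$. It satisfies $I_n(\mathcal R)\le I_n(\mathcal R\vee\mathcal R')\le I_n(\mathcal R')+H(\mathcal R\mid\mathcal R')$. So for fixed $k\ge1$,
$$H(\cQ^n)\le H(\cQ^n\mid\sigma^n\omega)+I_n(\cC^{n+k})+H(\cQ^n\mid\cC^{n+k}).$$
The first term is at most $H(x\mid f^n(x))$, which is $nF(\nu)$ by the chain rule. The second equals $H(\cC^{n+k})-nh_{\tilde\nu}(\sigma)=o(n)$. The third is at most $nH(\cQ\mid\cC^k)$. Thus $h_\nu(f,\mathcal A)\le F(\nu)+H(\cQ\mid\cC^k)$, and the last term tends to $0$ as $k\to\infty$.
\end{proof}

\section{Existence and uniqueness of equilibrium states}\label{S:eq}

We use the following classical facts about a H\"older potential $\tilde\varphi$ on a mixing one-sided subshift of finite type. It has a unique equilibrium state $\tilde\mu$, which is mixing and has full support. Let $Q$ be its pressure, and let $\tilde L\xi(\omega):=\sum_{\sigma\omega'=\omega}e^{\tilde\varphi(\omega')}\xi(\omega')$. There is a continuous $\tilde v>0$ such that $\tilde L\tilde v=e^Q\tilde v$, and $e^{-nQ}\tilde L^n(\tilde v\xi)\to\tilde v\int\xi\,d\tilde\mu$ uniformly for every continuous $\xi$. Finally, statements (2)--(7) of Theorem \ref{T:main}, and the existence of the variance, hold for the shift with its usual H\"older norms. See \cite[Chapter 1]{Bowen}, \cite{PP} and \cite[Chapter 5]{PU}, and \cite{DK} for (5).

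Let $\varphi:X\to\R$ be H\"older. By Proposition \ref{P:coding}(2), these facts apply to $\varphi\circ\pi$. Let $Q(\varphi)$ be its pressure and $\tilde\mu_\varphi$ its equilibrium state, and \emph{define}
$$\mu_\varphi:=\pi_*\tilde\mu_\varphi.$$
This measure is mixing and has full support. It has no atoms, because a mixing measure with an atom is a point mass and $X$ is not a point.

Put $L_\varphi\psi(x):=\sum_{f(y)=x}\deg(y)e^{\varphi(y)}\psi(y)$. Proposition \ref{P:coding}(1) gives $(L_\varphi\psi)\circ\pi=\tilde L(\psi\circ\pi)$. Hence $e^{-nQ(\varphi)}L_\varphi^n1$ converges uniformly to a continuous function $v>0$ on $X$, and
\begin{equation}\label{E:Q}
Q(\varphi)=\lim_{n\to\infty}\tfrac1n\log\max L_\varphi^n1.
\end{equation}
Moreover, the continuous function
\begin{equation}\label{E:w}
w_\varphi:=e^{\varphi-Q(\varphi)}\,v/(v\circ f)
\end{equation}
has sum $1$ over every listing, and
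\begin{equation}\label{E:conv}
L_{\log w_\varphi}^n\psi\to\int\psi\,d\mu_\varphi\quad\text{uniformly, for every continuous }\psi.
\end{equation}

\begin{proposition}\label{P:vp}
For every H\"older $\varphi$ and every $f$-invariant $\nu$,
$$h_\nu(f)+\int(\varphi+\log\deg)\,d\nu\le Q(\varphi),$$
with equality if and only if $\nu=\mu_\varphi$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L:lift} and \ref{L:folding}, the left side is the maximum of $h_{\tilde\nu}(\sigma)+\int\varphi\circ\pi\,d\tilde\nu$ over the invariant lifts of $\nu$. This is at most $Q(\varphi)$, with equality exactly when $\tilde\mu_\varphi$ is one of those lifts.
\end{proof}

Since $\log\deg$ is nonnegative and vanishes exactly off $B_f$, we obtain the following criterion.

\begin{corollary}\label{C:criterion}
Let $f$ be any coarse expanding system and $\varphi$ a H\"older potential. Then $P(\varphi)\le Q(\varphi)$, and:
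\begin{enumerate}
\item if $\mu_\varphi(B_f)=0$, then $P(\varphi)=Q(\varphi)$ and $\mu_\varphi$ is the unique equilibrium state of $\varphi$;
\item if $\mu_\varphi(B_f)>0$, then $P(\varphi)<Q(\varphi)$ or $\varphi$ has no equilibrium state.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:main} (1)--(5)]
The measure $\mu_\varphi$ is ergodic and has full support, so almost every point has a dense orbit. Only countably many branch points do, and $\mu_\varphi$ has no atoms. Therefore $\mu_\varphi(B_f)=0$ for every H\"older $\varphi$. Corollary \ref{C:criterion} gives (1), and also $P=Q$ on H\"older potentials.

The process $(\psi\circ f^n)$ under $\mu_\varphi$ has the same law as $(\psi\circ\pi\circ\sigma^n)$ under $\tilde\mu_\varphi$. By Proposition \ref{P:coding}(2), the norm of $\psi\circ\pi$ is at most a constant times $\|\psi\|_\theta$. So (2)--(5) are the corresponding statements for the shift.
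\end{proof}

\section{The cohomological equation}\label{S:cohom}

\begin{lemma}\label{L:descent}
Let $\psi:X\to\R$ be H\"older, and suppose that $\psi\circ\pi=\tilde u\circ\sigma-\tilde u$ with $\tilde u$ continuous. Then $\tilde u=u\circ\pi$ for a H\"older function $u$, and $\psi=u\circ f-u$.
\end{lemma}

\begin{proof}
Let $M$ be the operator which averages a function on $\Sigma$ over the $d$ preimages of a point. Then $\sum_{k=1}^nM^k(\psi\circ\pi)=\tilde u-M^n\tilde u$. The left side factors through $\pi$, and $M^n\tilde u$ converges uniformly to a constant. So $\tilde u=u\circ\pi$ with $u$ continuous, and $\psi=u\circ f-u$.

Let $x_0,x_0'\in X$ lie in a common element of $\cU_k$. By Lemma \ref{L:match} they have backward orbits such that $x_j,x_j'$ lie in a common element of $\cU_{k+j}$. We have $u(x_0)=u(x_j)+\sum_{i=1}^j\psi(x_i)$, and likewise for $x_0'$. Subtracting and letting $j\to\infty$ gives $\var_ku\le\sum_{i>k}\var_i\psi$.
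\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (6), (7)]
Statement (6) follows from the statement for the shift and Lemma \ref{L:descent}. In (7), potentials which are cohomologous up to a constant have the same equilibrium states. Conversely, suppose that $\mu_\varphi=\mu_\psi=\mu$. Both $\tilde\mu_\varphi$ and $\tilde\mu_\psi$ maximize entropy among the invariant lifts of $\mu$. So they have the same entropy and give $\varphi\circ\pi$ the same integral. By uniqueness on $\Sigma$ they coincide, and we conclude again by the statement for the shift and Lemma \ref{L:descent}.
\end{proof}

\section{Perturbations of a Latt\`es map}\label{S:lattes}

From now on $n$, $m$ and $d$ are as in Theorem \ref{T:sphere}.

\subsection{The Latt\`es map}
Let $\Gamma$ be the group of maps $x\mapsto(\pm x_1,\dots,\pm x_n)+2k$ of $\R^n$, with $k\in\Z^n$ and an even number of minus signs. Give $\bS:=\R^n/\Gamma$ the quotient of the Euclidean metric. This geodesic space consists of two unit cubes glued along their boundaries, so it is bi-Lipschitz homeomorphic to the round $S^n$. Define $A:\bS\to\bS$ by $A[x]:=[mx]$, and put
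$$V:=\{[x]:\text{at least two }x_i\text{ are integers}\},\qquad V^*:=\{[1,1,x_3,\dots,x_n]:0<x_i<1\}.$$
The set $V$ is closed and nowhere dense. The set $V^*$ has no isolated points, and this is our only use of the hypothesis $n\ge3$.

The preimages of $[x]$ are the points $[(x+2k)/m]$ with $k\in(\Z/m\Z)^n$. Up to order, this $d$-tuple depends only on $[x]$. The entries with indices $k,k'$ coincide exactly when $k'$ arises from $k$ by replacing $k_i$ with $-x_i-k_i$ for an even number of indices $i$ with $x_i\in\Z$. So the tuple varies continuously, and its entries are distinct for $[x]\notin V$. It follows that the local degree at a point is its multiplicity in the tuple, and that $A$ is a finite branched cover of degree $d$ whose listings are these tuples. As $m$ is even,
\begin{equation}\label{E:deg}
\deg(y)=1\ \text{ if }A(y)\notin V,\qquad\deg(y)=2\ \text{ if }A(y)\in V^*.
\end{equation}
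The branch set $B_A$ is an $(n-2)$-dimensional subcomplex of the subdivision into cubes of side $1/m$.

\subsection{Paths}
Let $\cL$ be the compact space of surjective $2$-Lipschitz maps $g:\bS\to\bS$, with the uniform distance $\|g-g'\|$. A \emph{$g$-path} is a finite or infinite sequence $x_0,x_1,\dots$ with $A(x_{j+1})=g(x_j)$. A path $x_0,\dots,x_\ell$ has length $\ell$ and \emph{multiplicity} $\prod_{j=1}^\ell\deg(x_j)$. Sums over paths are always taken with multiplicity. In this sense $d^\ell$ paths of length $\ell$ start at each point.

Any two points $z,z'$ have listings for $A$ which are termwise within $\dist(z,z')/m$. By induction, the $g$-paths from $x_0$ and the $g'$-paths from $x_0'$ can be paired, with multiplicity, so that
\begin{equation}\label{E:shadow}
\dist(x_j,x'_j)\le2^{-j}\dist(x_0,x_0')+\|g-g'\|.
\end{equation}
Since $g$ is onto, every point is the end of $g$-paths of all lengths. So \eqref{E:shadow} gives, for every nonempty open set $U$, an integer $\ell(U)\ge1$ such that
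\begin{equation}\label{E:hit}
\text{for all }g\in\cL\text{ and }x_0\in\bS,\text{ some $g$-path of length $\ell(U)$ from $x_0$ ends in }U.
\end{equation}

\begin{lemma}\label{L:fg}
If $g\in\cL$ is a homeomorphism, then $f_g:=g^{-1}\circ A$ is a coarse expanding system on $\bS$ with the same local degrees as $A$. The metric of $\bS$ is exponentially contracting for $f_g$.
\end{lemma}

\begin{proof}
Composing with a homeomorphism does not change local degrees. The $g$-paths are the backward orbits of $f_g$, so \eqref{E:hit} gives [Irreducibility].

Let $Y\subseteq\bS$ with $2\diam Y<r<1/2$. Then $g(Y)$ lies in a ball $B=B([x],r)$. The preimage $\Omega$ of $A^{-1}(B)$ in $\R^n$ lies in
$$\frac1m\prod_{i=1}^n\big(\{x_i,-x_i\}+2\Z+(-r,r)\big),$$
whose components are boxes with sides at most $4r/m$. The components of $A^{-1}(B)$ are the images of those of $\Omega$. Letting $r\downarrow2\diam Y$, we see that each component of $f_g^{-1}(Y)$ has diameter at most $(8\sqrt n/m)\diam Y\le\frac12\diam Y$. So any finite cover by connected open sets of diameter less than $1/4$ serves as $\cU_0$.
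\end{proof}

For any $g\in\cL$ and any bounded function $\varphi$, put
$$Z_\ell(g,\varphi):=\sup_{x_0}\sum_{\text{$g$-paths from }x_0}\exp\sum_{j=1}^\ell\varphi(x_j),\qquad Q_g(\varphi):=\lim_{\ell\to\infty}\frac1\ell\log Z_\ell(g,\varphi).$$
By submultiplicativity the limit exists and is an infimum. If $\varphi$ is Lipschitz, then $Q_g(\varphi)$ is continuous in $g$ by \eqref{E:shadow}. If $g$ is a homeomorphism and $\varphi$ is H\"older, then by \eqref{E:Q} it is the number $Q(\varphi)$ of the system $f_g$.

\subsection{Stationary measures}
Let $\cM(g)$ be the set of laws of $x_0$, where $(x_j)_{j\ge0}$ ranges over the stationary random $g$-paths. A \emph{weight} is a continuous function $w>0$ on $\bS$ whose sum over every listing for $A$ is $1$. A weight defines a Markov chain on $g$-paths, which steps from $x$ to $y\in A^{-1}(g(x))$ with probability $\deg(y)w(y)$. The set of its stationary distributions is
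$$\St(g,w):=\{\mu:\mu=w\,T_g\mu\},\qquad\text{where}\quad\int\psi\,dT_g\mu:=\int\sum_{A(y)=g(x)}\deg(y)\psi(y)\,d\mu(x).$$
It is a nonempty subset of $\cM(g)$. Put
$$E(w,\mu):=-\int\log w\,d\mu-\int\log\deg\,d\mu.$$
This is lower semicontinuous in $(w,\mu)$. If $g$ is a homeomorphism, the members of $\cM(g)$ are $f_g$-invariant. In that case Lemma \ref{L:folding} and \eqref{E:conv} give
\begin{equation}\label{E:homeo}
h_\mu(f_g)=E(w,\mu)\ \text{ for }\mu\in\St(g,w),\qquad\St(g,w_\varphi)=\{\mu_\varphi\}\ \text{ for H\"older }\varphi.
\end{equation}

The families $\cM(g)$ and $\St(g,w)$ have closed graphs: membership passes to limits in $(g,w,\mu)$. We will often use two consequences of compactness. They hold for any family with closed graph in place of $\cM(g)$.
\begin{itemize}
\item[(C1)] If $\Psi(g,\mu)$ is lower semicontinuous, then the set of $g$ such that $\Psi(g,\mu)>0$ for all $\mu\in\cM(g)$ is open in $\cL$.
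\item[(C2)] If compact sets $K_j$ decrease to $K$, and $\mu(K)<b$ for all $\mu\in\cM(g)$, then $\max_{\mu\in\cM(g)}\mu(K_j)<b$ for large $j$.
\end{itemize}
Call $g$ \emph{$\eta$-injective} if all its fibers have diameter less than $\eta$. This is also an open condition.

\subsection{Collapsing balls}
A small ball $B(z,R)\subset\bS$ is the quotient of a Euclidean ball by a finite orthogonal group. Let $0<r<R$ and $0\le\alpha\le1$. The \emph{radial map} with center $z$, radii $r,R$ and slope $\alpha$ is the identity outside $B(z,R)$. On the rays from $z$ it acts by the piecewise linear function with $0\mapsto0$, $r\mapsto\alpha r$, $R\mapsto R$.

This map is $\frac R{R-r}$-Lipschitz, it is $\alpha$-Lipschitz on $B(z,r)$, and it moves points by at most $r$. For $\alpha>0$ and small $R$ it is a homeomorphism preserving $V$ and $V^*$. For $\alpha=0$ its only nontrivial fiber is $\overline B(z,r)$. The same bounds hold when radial maps are applied simultaneously in disjoint balls.

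Let $\cG\subset\cL$ be the set of maps which are constant on some ball and which, for some $\lambda<2$, are uniform limits of $\lambda$-Lipschitz homeomorphisms. For $g\in\cG$ define the open set
$$C(g):=\{x:g\text{ is constant near }x\text{ and }g(x)\in V^*\}.$$
Fix a radial map $g_0$ of slope $0$, with center in $V^*$ and $R=3r$. Then $g_0\in\cG$ and $C(g_0)\ne\emptyset$.

Where a map of $\cG$ is constant, it can be rearranged freely without leaving $\cG$.

\begin{lemma}\label{L:surgery}
Let $g\in\cG$ be constant near each point of a finite set $J\neq\emptyset$, and let $I\subseteq J\cap C(g)$. For every small $r>0$, the map $g$ is a limit of maps $g'\in\cG$ with these properties: the nontrivial fibers of $g'$ are the balls $\overline B(a,r)$, $a\in J$; if $a\in I$ then $g'(a)\in V^*$; and if $a\in J\setminus I$ then $g'(a)\notin V$.
\end{lemma}

\begin{proof}
Take $r$ so small that the balls $B(a,3r)$ are disjoint and $g$ is constant on each. Let $c_\alpha$ be the radial map with centers in $J$, radii $r,2r$ and slope $\alpha$. Then $g\circ c_\alpha=g$.

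Let $\lambda<2$ be as in the definition of $\cG$, and fix $L>1$ with $\lambda':=\lambda L/(L-1)<2$. For small $\delta>0$, choose a $\lambda$-Lipschitz homeomorphism $h$ with $\|h-g\|<\delta$. It sends $B(a,3r)$ into $B(g(a),\delta)$. Put $D:=\bigcup_{z\in g(J)}B(z,\delta)$.

There is a bi-Lipschitz homeomorphism $\tau$, with compact support in $D$, such that $\tau(h(a))\in V^*$ for $a\in I$ and $\tau(h(a))\notin V$ for $a\in J\setminus I$. Indeed, each ball $B(g(a),\delta)$ is connected and contains infinitely many admissible positions for $\tau(h(a))$. After passing to the round sphere, a compactly supported diffeomorphism moves the distinct points $h(a)$ to distinct admissible positions.

Let $s$ be the radial map with centers in $g(J)$, radii $\delta,L\delta$, and a slope $\alpha'>0$ with $2\alpha'\Lip(\tau)\le1$. Put
$$g_\alpha:=s\circ\tau\circ h\circ c_\alpha.$$
The open set $(h\circ c_\alpha)^{-1}(D)$ contains the balls $B(a,3r)$, and on it $g_\alpha$ is locally $\lambda$-Lipschitz. Near any other point, $g_\alpha$ equals $s\circ h$, which is $\lambda'$-Lipschitz. Since $\bS$ is geodesic, $g_\alpha$ is $\lambda'$-Lipschitz for all $\alpha$. It is a homeomorphism for $\alpha>0$, so $g':=s\circ\tau\circ h\circ c_0$ belongs to $\cG$. This map has the required fibers and values, and $\|g'-g\|\le4\delta$.
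\end{proof}

For a compact set $K$ and $\eps>0$, let
$$\cP(K,\eps):=\{g\in\cG:\mu(K\setminus C(g))<\eps\text{ for all }\mu\in\cM(g)\},$$
and let $\overline\cP(K,\eps)$ be its closure in $\cL$. These sets grow when $K$ shrinks. The next proposition is the main step of the construction. It makes the fibers small, keeps almost all the branching caused by $K$, and removes almost all other branching.

\begin{proposition}\label{P:key}
Let $g\in\overline\cP(K,\eps)$ and $\eta>0$. Let $w$ be a weight such that $\mu(K)<b$ for all $\mu\in\St(g,w)$. Then $g$ is a limit of $\eta$-injective maps $g'\in\cP(K,\eps)$ such that
$$\int\log\deg\,d\mu<b\log2\qquad\text{for all }\mu\in\St(g',w).$$
\end{proposition}

\begin{proof}
By (C1) we may assume that $g\in\cP(K,\eps)$. By (C2) and (C1), there are an open set $U$ with $\overline U\subseteq C(g)$, a closed neighborhood $K^+$ of $K$, and $\gamma>0$, such that for all $g'$ near $g$,
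\begin{equation}\label{E:slack}
\mu(K\setminus U)<\eps-\gamma\ \text{ on }\cM(g'),\qquad\mu(K^+)<b-\gamma\ \text{ on }\St(g',w).
\end{equation}
Let $U^+$ be the union of $U$ and a ball on which $g$ is constant. Then $g(U^+)$ is finite. Since $\min w>0$, \eqref{E:hit} lets us choose $M>1/\gamma$ with the following property. For every $g'\in\cL$ and every starting point, the chain defined by $(g',w)$ misses $U^+$ at all times $0,\dots,M-1$ with probability less than $\gamma\log2/\log d$.

Let $J$ be the set of points $x_j$, $1\le j\le M$, on $g$-paths with $x_0\in U^+$. It is finite. Put $I:=J\cap K\cap\overline U$. Compose $g$ on the left with a radial map of slope $0$ and centers in $g(U^+\cup J)$. If the outer radius and the ratio of the inner to the outer radius are small, the result $\hat g$ lies in $\cG$ and is as close to $g$ as we wish. It is constant near each point of $J$. It agrees with $g$ on $U^+\cup J$, so the two maps have the same paths of length $M$ from $U^+$.

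Apply Lemma \ref{L:surgery} to $\hat g$, $J$ and $I$. Take $r<\eta/2$ so small that $\overline B(a,r)\subseteq K^+$ for $a\in I$. Then take $g'$ such that $\|g'-\hat g\|$ is less than $r$ and less than the distance from $J\setminus I$ to $K\cap\overline U$. The map $g'$ is $\eta$-injective. By \eqref{E:shadow}, every $g'$-path has the following property:
\begin{quote}
if $x_i\in U^+$ and $i<j\le i+M$, then $x_j\in B(a,r)$ for some $a\in J$; if moreover $x_j\in K\cap U$, then $a\in I$, and hence $x_j\in C(g')$.
\end{quote}
So the visits of a $g'$-path to $(K\cap U)\setminus C(g')$ are more than $M$ steps apart. This set therefore has measure at most $1/M<\gamma$ for every $\mu\in\cM(g')$. By \eqref{E:slack}, $g'\in\cP(K,\eps)$.

Now run the chain from $\mu\in\St(g',w)$. If one of $x_0,\dots,x_{M-1}$ is in $U^+$, then $x_M\in B(a,r)$ for some $a\in J$. By \eqref{E:deg}, $\deg(x_{M+1})$ is then $2$ if $a\in I$ and $1$ otherwise, and in the first case $x_M\in K^+$. Taking the expectation of $\log\deg(x_{M+1})$ gives
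$$\int\log\deg\,d\mu\le\mu(K^+)\log2+\gamma\log2<b\log2.\qedhere$$
\end{proof}

\begin{corollary}\label{C:homeo}
Homeomorphisms are dense in $\overline\cP(K,\eps)$.
\end{corollary}

\begin{proof}
Take $w=1/d$ and $b=2$. For each $\eta$, the $\eta$-injective maps are then open and dense in the compact space $\overline\cP(K,\eps)$. By Baire's theorem injective maps are dense, and an injective member of $\cL$ is a homeomorphism.
\end{proof}

\section{Non-existence of equilibrium states}\label{S:none}

We will construct $g$ such that $P=Q$ for $f_g$, while every $\mu_\varphi$ charges the branch set. To handle all H\"older potentials together, put
$$\cM_k(g):=\{\mu\in\cM(g):\mu\ge(kd)^{-1}T_g\mu\},\qquad k\ge1.$$
These families increase with $k$ and have closed graphs. They contain $\St(g,w)$ whenever $w\ge1/(kd)$, so they are nonempty. By \eqref{E:hit},
\begin{equation}\label{E:support}
\mu(U)\ge(kd)^{-\ell(U)}\qquad\text{for }\mu\in\cM_k(g)\text{ and }U\ne\emptyset\text{ open}.
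\end{equation}

\begin{lemma}\label{L:step}
Let $c_1,\dots,c_k>0$, and suppose that $g\in\cG$ satisfies
\begin{equation}\label{E:charge}
\mu(C(g))>c_j\qquad\text{for all }j\le k\text{ and }\mu\in\cM_j(g).
\end{equation}
Let $\varphi$ be Lipschitz and $\eta>0$. Then arbitrarily close to $g$ there is an $\eta$-injective $g'\in\cG$ which also satisfies \eqref{E:charge} and for which, for some weight $w$,
\begin{equation}\label{E:almost}
E(w,\mu)+\int\varphi\,d\mu>Q_{g'}(\varphi)-\eta\qquad\text{for all }\mu\in\St(g',w).
\end{equation}
\end{lemma}

\begin{proof}
By (C2) there are $\eps>0$ and an open set $U$ with $\overline U\subseteq C(g)$ such that $\mu(U)>c_j+2\eps$ on $\cM_j(g)$ for all $j\le k$. Clearly $g\in\cP(\overline U,\eps)$. By Corollary \ref{C:homeo} and (C1), there is a homeomorphism $h\in\overline\cP(\overline U,\eps)$ close to $g$ for which the same inequalities hold on $\cM_j(h)$. We work with the system $f=f_h$.

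\smallskip
\textbf{Step 1: an almost optimal measure outside $\cM_k(h)$.} By Proposition \ref{P:coding}, $f$ has a periodic orbit $O$. Let $T>0$ be large. Since $\mu_\varphi$ has no atoms, there is a Lipschitz function $\psi\ge0$ with $\psi=T$ on $O$ and $\int\psi\,d\mu_\varphi<\eta/2$. Proposition \ref{P:vp}, tested on $\mu_\varphi$, gives $Q(\varphi-\psi)>Q(\varphi)-\eta/2$. Put $w:=w_{\varphi-\psi}$ and $\nu:=\mu_{\varphi-\psi}$, so that $\St(h,w)=\{\nu\}$. By \eqref{E:w}, every $f$-invariant $\mu$ satisfies
\begin{equation}\label{E:free}
\int(\varphi-\log w)\,d\mu>Q_h(\varphi)-\frac\eta2+\int\psi\,d\mu.
\end{equation}
Apply this to the invariant measure on $O$. If $T$ was chosen large enough, it shows that $w<1/(kd)$ at some point, and hence on a nonempty open set. As $\nu=w\,T_h\nu$ has full support, $\nu\notin\cM_k(h)$.

\smallskip
\textbf{Step 2: separating $\nu$ from $\cM_k(h)$.} Let $Y$ be the set of points whose empirical measures under $f$ converge to $\nu$. Then $\nu(Y)=1$ and $f^{-1}(Y)=Y$, so $T_h$ commutes with restriction to $Y$. Suppose that $\mu(Y)>0$ for some $\mu\in\cM_k(h)$. The normalized restriction of $\mu$ to $Y$ is invariant, so it equals $\nu$. It also inherits the inequality defining $\cM_k(h)$, which contradicts Step 1. Thus $\mu(Y)=0$ on $\cM_k(h)$.

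Choose a compact set $Y'\subseteq Y$ with $\nu(Y')>1-\eta/2$. By (C2), it has a closed neighborhood $G$ with $\mu(G)<\eps$ on $\cM_k(h)$. The open set $U':=U\setminus G$ satisfies
$$\nu(\overline{U'})<\eta/2,\qquad\mu(U')>c_j+\eps\ \text{ on }\cM_j(h)\text{ for all }j\le k.$$

\smallskip
\textbf{Step 3: perturbation.} We have $h\in\overline\cP(\overline{U'},\eps)$. Proposition \ref{P:key} with $b=\eta/2$ gives $\eta$-injective maps $g'\in\cP(\overline{U'},\eps)$, arbitrarily close to $h$, with $\int\log\deg\,d\mu<\eta/2$ on $\St(g',w)$. If $g'$ is close enough to $h$, then (C1) gives
$$\mu(C(g'))>\mu(U')-\eps>c_j\qquad\text{on }\cM_j(g')\text{ for all }j\le k.$$
By \eqref{E:free} and (C1), we also have $\int(\varphi-\log w)\,d\mu>Q_{g'}(\varphi)-\eta/2$ on $\St(g',w)$. This proves \eqref{E:almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sphere} (1)]
Let $(\varphi_k)_{k\ge1}$ be Lipschitz functions such that every continuous function on $\bS$ is the uniform limit of a subsequence. Starting from $g_0$ and $\mathcal N_0=\cL$, we construct maps $g_k\in\cG$ with $C(g_k)\neq\emptyset$, constants $c_k>0$, and nested closed neighborhoods $\mathcal N_k$ of $g_k$ in $\cL$.

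Suppose that $g_{k-1}$ satisfies \eqref{E:charge} for $c_1,\dots,c_{k-1}$. By \eqref{E:support}, we can choose $c_k>0$ such that it satisfies \eqref{E:charge} for $c_1,\dots,c_k$. Lemma \ref{L:step}, with $\varphi=\varphi_k$ and $\eta=1/k$, gives a map $g_k$ in the interior of $\mathcal N_{k-1}$ and a weight $w_k$. By \eqref{E:charge}, $C(g_k)\ne\emptyset$. Using (C1), choose $\mathcal N_k\subseteq\mathcal N_{k-1}$ of diameter less than $1/k$ such that all its members are $\frac1k$-injective and satisfy \eqref{E:almost} for $\varphi_k$, $w_k$ and $1/k$.

The limit $g$ of the $g_k$ lies in every $\mathcal N_k$, so it is a homeomorphism. Let $f=f_g$. By \eqref{E:almost} and \eqref{E:homeo}, $P(\varphi_k)>Q_g(\varphi_k)-1/k$. Both $P$ and $Q_g$ are $1$-Lipschitz for the supremum norm. Hence $P(\varphi)=Q(\varphi)$ for every H\"older $\varphi$. In particular $h_{top}(f)=\log d$.

Now fix a H\"older $\varphi$, and choose $j$ with $w_\varphi\ge1/(jd)$. For $k\ge j$, take $\mu_k\in\St(g_k,w_\varphi)\subseteq\cM_j(g_k)$. By \eqref{E:deg}, a $g_k$-path steps from $C(g_k)$ into $B_A$, so $\mu_k(B_A)\ge\mu_k(C(g_k))>c_j$. Every limit point of $(\mu_k)$ lies in $\St(g,w_\varphi)=\{\mu_\varphi\}$. Since $B_f=B_A$ is closed, $\mu_\varphi(B_f)\ge c_j>0$. By Corollary \ref{C:criterion}(2), $\varphi$ has no equilibrium state.
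\end{proof}

\section{Non-uniqueness of the measure of maximal entropy}\label{S:many}

We now use branching to keep the topological entropy at most $\beta$. Within this constraint, we remove enough branching to raise the entropy of many measures to $\beta$. For an open set $U$, put
$$Z_\ell(g,U):=Z_\ell(g,-\log2\cdot1_U),\qquad q(g,U):=Q_g(-\log2\cdot1_U).$$
Thus each visit to $U$ halves the contribution of a path. By \eqref{E:hit}, $q(g,U)<\log d$ if $U\ne\emptyset$.

\begin{lemma}\label{L:q}
\begin{enumerate}
\item The function $g\mapsto q(g,U)$ is upper semicontinuous. Moreover, $q(g,U)$ is the infimum of $q(g,U')$ over open sets $U'$ with $\overline{U'}\subseteq U$.
\item If $g\in\cP(\overline U,\eps)$, then $q(g,C(g))\le q(g,U)+\eps$.
\item If a homeomorphism $g$ is a limit of maps $g'\in\cG$ with $q(g',C(g'))<\beta$, then $h_{top}(f_g)\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
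(1) Since $U$ is open, \eqref{E:shadow} shows that the sum defining $Z_\ell(g,U)$ does not increase under small changes of $(g,x_0)$. For given $(g,x_0)$, the sum is unchanged when $U$ is replaced by a suitable $U'$ with $\overline{U'}\subseteq U$. By compactness of $\bS$, both assertions hold for $Z_\ell$. They pass to $q=\inf_\ell\frac1\ell\log Z_\ell$.

(2) For large $\ell$, every $g$-path has fewer than $\eps\ell$ of the points $x_1,\dots,x_\ell$ in the closed set $\overline U\setminus C(g)$. Otherwise a limit of empirical distributions of paths would give this set mass at least $\eps$ for some $\mu\in\cM(g)$. Hence $Z_\ell(g,C(g))\le2^{\eps\ell}Z_\ell(g,U)$.

(3) Given $\delta>0$, take such a $g'$ with $\|g-g'\|<\delta$, and a finite $\delta$-dense set $N\subset\bS$. By \eqref{E:shadow}, every $g$-path stays within $2\delta$ of a $g'$-path starting in $N$. By \eqref{E:deg}, the multiplicity of a $g'$-path contains a factor $2$ for each $j<\ell$ with $x_j\in C(g')$. So at most $2\,\#N\,Z_\ell(g',C(g'))$ \emph{distinct} $g'$-paths of length $\ell$ start in $N$. Orbit segments of $f_g$ are reversed $g$-paths, so this number bounds the size of any $(\ell+1,5\delta)$-separated set. Let $\ell\to\infty$ and then $\delta\to0$.
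\end{proof}

The next lemma discards the part of $U$ which a given measure does not need.

\begin{lemma}\label{L:release}
Let $g\in\cL$ be a homeomorphism, $w$ a weight, and $\nu\in\St(g,w)$ an ergodic measure without atoms. Put $s:=-\int\log w\,d\nu$. Suppose that $q(g,U)<\beta_1$, and that $b>0$ satisfies $s-b\log2<\beta_1$. Then there is an open set $U'\subseteq U$ with $q(g,U')<\beta_1$ and $\nu(\overline{U'})<b$.
\end{lemma}

\begin{proof}
Run the chain from $\nu$. The expectation of $\prod_{j=1}^\ell2^{-1_U(x_j)}/w(x_j)$ is at most $Z_\ell(g,U)$. By Jensen's inequality, $s-\nu(U)\log2\le q(g,U)<\beta_1$. Since $\nu$ is regular and has no atoms, there is an open set $U_0\subseteq U$ with $\nu(\overline{U_0})<b$ and $s-\nu(U_0)\log2<\beta_1$. Choose $\beta_2<\beta_1$ larger than both $s-\nu(U_0)\log2$ and $q(g,U)$. Choose $C\ge1$ with $Z_\ell(g,U)\le Ce^{\ell\beta_2}$ for all $\ell$.

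The function $\xi:=-\log w-\log2\cdot1_{U_0}$ is upper semicontinuous, and $\int\xi\,d\nu<\beta_2$. By the ergodic theorem for $f_g$, the measure of the open set $\{S_N\xi<N\beta_2\}$ tends to $1$ as $N\to\infty$. So for large $N$ it contains a compact set $G$ with $\nu(\bS\setminus\operatorname{int}G)<b-\nu(\overline{U_0})$. Put
$$U':=U_0\cup(U\setminus G).$$
Then $\nu(\overline{U'})<b$. It remains to estimate $q(g,U')$.

Given a $g$-path $x_0,\dots,x_\ell$, take the largest $j\ge N$ with $x_j\in G$, if there is one, and call $W=\{j-N+1,\dots,j\}$ a \emph{window}. Repeat this with $x_0,\dots,x_{j-N}$ for as long as possible. On each window, the inequality $S_N\xi(x_j)<N\beta_2$ gives
$$\prod_{i\in W}2^{-1_{U'}(x_i)}\le e^{N\beta_2}\prod_{i\in W}w(x_i).$$
If $i\ge N$ lies in no window, then $x_i\notin G$, and so $1_{U'}(x_i)=1_U(x_i)$. The contribution of the path to $Z_\ell(g,U')$ is therefore at most
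$$2^N\prod_{W}\Big(e^{N\beta_2}\prod_{i\in W}w(x_i)\Big)\prod_{i\text{ in no window}}2^{-1_U(x_i)}.$$

Fix the positions of the windows, and sum this bound over all paths from $x_0$. Each window contributes $e^{N\beta_2}$, because $w$ is a weight. Each gap of length $k$ contributes at most $Ce^{k\beta_2}$, and there are at most $\ell/N+1$ gaps. Any $N$ consecutive indices contain at most one right end of a window, so there are at most $(N+1)^{\ell/N+1}$ choices of positions. Altogether,
$$Z_\ell(g,U')\le2^N\big(C(N+1)\big)^{\ell/N+1}e^{\ell\beta_2}.$$
Thus $q(g,U')\le\beta_2+\frac1N\log(C(N+1))$, which is less than $\beta_1$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sphere} (2)]
Put $\beta_0:=q(g_0,C(g_0))<\log d$, and let $\beta\in(\beta_0,\log d)$. The set
$$\cD:=\{g\in\cG:q(g,C(g))<\beta\}$$
contains $g_0$.

The Lipschitz function $\chi[x]:=\cos(\pi x_1)$ has mean $0$ and mean square $1/2$ over every listing for $A$. Fix $t_0\in(0,1)$ with $\log d-\log(1+t_0)>\beta$. For $|t|\le t_0$, the function $w_t:=(1+t\chi)/d$ is a weight with $-\log w_t>\beta$. If $g\in\cL$ is a homeomorphism, then $L_{\log w_t}1=1$ for $f_g$. So by \eqref{E:homeo}, $\St(g,w_t)$ consists of the single measure $\nu_{g,t}:=\mu_{\log w_t}$. It is mixing, has full support and has no atoms. Stationarity gives $\int\chi\,d\nu_{g,t}=t/2$, so different values of $t$ give different measures.

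For $|t|\le t_0$ and $\eta>0$, let $\mathcal O_{t,\eta}$ be the set of $\eta$-injective $g\in\cL$ such that $E(w_t,\mu)>\beta-\eta$ for all $\mu\in\St(g,w_t)$. It is open by (C1). We claim that $\mathcal O_{t,\eta}\cap\cD$ is dense in $\cD$.

Let $g\in\cD$. By Lemma \ref{L:q}(1), there are $\eps\in(0,\eta)$ and an open set $U$ with $\overline U\subseteq C(g)$ and $q(g,U)<\beta-\eps$. By Corollary \ref{C:homeo} and Lemma \ref{L:q}(1), there is a homeomorphism $h\in\overline\cP(\overline U,\eps)$ close to $g$ with $q(h,U)<\beta-\eps$. Put $s:=-\int\log w_t\,d\nu_{h,t}$. Since $s>\beta$, we can choose $b>0$ with
$$\beta-\eta<s-b\log2<\beta-\eps.$$
Lemma \ref{L:release} gives an open set $U'\subseteq U$ with $q(h,U')<\beta-\eps$ and $\nu_{h,t}(\overline{U'})<b$. Proposition \ref{P:key} then gives $\eta$-injective maps $g'\in\cP(\overline{U'},\eps)$, arbitrarily close to $h$, with $\int\log\deg\,d\mu<b\log2$ on $\St(g',w_t)$.

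Let $g'$ be close enough to $h$. Then $q(g',U')<\beta-\eps$, so $g'\in\cD$ by Lemma \ref{L:q}(2). Also $-\int\log w_t\,d\mu-b\log2>\beta-\eta$ on $\St(g',w_t)$ by (C1), so $g'\in\mathcal O_{t,\eta}$. This proves the claim.

By Baire's theorem, some $g\in\overline\cD$ lies in $\mathcal O_{t,\eta}$ for all rational $t\in[-t_0,t_0]$ and all rational $\eta>0$. It is a homeomorphism, and $h_{top}(f_g)\le\beta$ by Lemma \ref{L:q}(3). By \eqref{E:homeo}, the entropy of $\nu_{g,t}$ is $e(t):=E(w_t,\nu_{g,t})$, and $e(t)\ge\beta$ for rational $t$. Hence $h_{top}(f_g)=\beta$.

Finally, $t\mapsto\nu_{g,t}$ has a closed graph, so it is continuous and $e$ is lower semicontinuous. The set $\{t:e(t)=\beta\}=\bigcap_k\{t:e(t)>\beta-1/k\}$ is therefore a dense $G_\delta$ subset of $[-t_0,t_0]$, and has the cardinality of the continuum. For each $t$ in it, $\nu_{g,t}$ is a measure of maximal entropy.

The last sentence of Theorem \ref{T:sphere} follows, for both parts, from Lemma \ref{L:fg} and the description of $B_A$.
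\end{proof}

\end{document}
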